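\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{oq}{Open Question}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hopdist}{\texttt{hopdist}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\slack}{\operatorname{sl}}
\newcommand{\Oish}{\widetilde{O}}
\newcommand{\Omegaish}{\widetilde{\Omega}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Two Edge Weights Suffice for the $\sqrt{n}$ Barrier for Exact Hopsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An \emph{exact hopset} with hopbound $\beta$ is a set of extra edges that leaves the distances of a graph unchanged and lets each distance be realized by a path of at most $\beta$ edges.
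Folklore sampling achieves hopbound $\Oish(n/\sqrt p)$ with $p$ extra edges, and Bodwin and Hoppenworth [FOCS '23] proved that this is optimal up to logarithmic factors.
Their graphs use polynomially many finely tuned edge weights, and they asked what happens without weights.
There, the best published lower bound at linear size is $\Omega(n^{2/7})$, due to Hoppenworth, Xu, and Xu [SODA '25].

We show that a second weight already brings back the full barrier.
We construct undirected graphs in which every edge has weight $1$ or $\sqrt2$, and on which every exact hopset of $O(n)$ edges has hopbound $\Omegaish(\sqrt n)$.
More generally, these two weights force hopbound $\Omegaish(n/\sqrt p)$ for every $p=O(n)$.

We also prove that this range of $p$ is the largest possible, up to $n^{o(1)}$ factors.
For every fixed finite set of weights and every size $p=n^{\gamma}$ with $1<\gamma<2$, folklore sampling is polynomially suboptimal, in both directed and undirected graphs.
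\end{abstract}

\section{Introduction}

Many parallel, distributed, and dynamic shortest path algorithms pay for each edge on the paths that they explore.
A standard remedy is to add a few edges to the input, so that every distance is realized by a path with few edges.

\begin{definition}[Exact Hopsets]
An exact hopset with hopbound $\beta$ for a graph $G$ is a set $H$ of extra edges such that:
\begin{itemize}
\item each $(u,v)\in H$ has weight $\dist_G(u,v)$, and
\item whenever $\dist_G(u,v)<\infty$, some shortest $u\leadsto v$ path in $G\cup H$ has at most $\beta$ edges.
\end{itemize}
\end{definition}

The folklore construction samples $\sqrt p$ nodes and joins every pair of them.
A greedy variant removes its logarithmic overhead.

\begin{theorem}[Folklore, \cite{UY91,BRR10}]\label{thm:folklore}
For $p\in[1,n^2]$, every $n$-node graph has an exact hopset with $O(p)$ edges and hopbound $O(n/\sqrt p)$.
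\end{theorem}

This tradeoff can be beaten if one only needs reachability or approximate distances \cite{KP22a,BW23}.
For exact distances it cannot, as Bodwin and Hoppenworth showed, improving on a lower bound of Kogan and Parter \cite{KP22b}.

\begin{theorem}[\cite{BH23}]\label{thm:bh}
For $p\in[1,n^2]$, there are weighted undirected $n$-node graphs on which every exact hopset with at most $p$ edges has hopbound $\Omega(n/\sqrt{p\log n})$.
\end{theorem}

The proof relies heavily on the weights: each layer of the graph receives its own random real weights, and these decide where shortest paths separate.
Bodwin and Hoppenworth asked whether the barrier survives in unweighted graphs, where they proved a lower bound of $\Omegaish(n^{1/4})$ at linear size.
Hoppenworth, Xu, and Xu \cite{HXX25} raised this to $\Omega(n^{2/7})$.
We know of no better bound in the literature for any constant number of weights.
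So how many different weights does the $\sqrt n$ barrier need?

\subsection{Our Results}

Our main result is that two are enough, and that they need not depend on $n$.

\begin{theorem}[New]\label{thm:introlb}
Folklore sampling is \textbf{near-optimal already for two weights}.
For every $p=O(n)$, there are undirected $n$-node graphs with all weights in $\{1,\sqrt2\}$ on which every exact hopset with at most $p$ edges has hopbound
$$\Omega\left(\frac{n}{\sqrt p\,\log^{5/2}n}\right).$$
In particular, exact hopsets of size $O(n)$ need hopbound $\Omegaish(\sqrt n)$.
\end{theorem}

The same holds for directed acyclic graphs.
Theorem \ref{thm:lb} below gives a bound for every number $k\ge2$ of weights and every $p\in[1,n^2]$.
At $k=2$ it yields Theorem \ref{thm:introlb}, and at $k\ge(1+p/n)^2\log^4n$ it yields all of Theorem \ref{thm:bh}, with the same logarithmic factor.

One would like Theorem \ref{thm:introlb} to cover the whole range $p\in[1,n^2]$ as well.
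We prove that this is false, and that no constant number of additional fixed weights can repair it.

\begin{theorem}[New]\label{thm:ub}
At superlinear size, folklore sampling is \textbf{polynomially suboptimal for every fixed set of weights}.
For each integer $k\ge1$ and each $\gamma\in(1,2)$ there is $c>0$ such that every directed or undirected $n$-node graph with at most $k$ distinct weights, all in $[1,k]$, has an exact hopset with $O(n^\gamma)$ edges and hopbound $O(n^{1-\gamma/2-c})$.
\end{theorem}

Together, the two theorems locate a sharp transition at linear size.
By Theorem \ref{thm:bh}, there is no such transition for unrestricted weights.

\begin{corollary}
Fix $\gamma\in(0,2)$.
Among graphs with weights in $\{1,\sqrt2\}$, the worst-case hopbound of exact hopsets of size $O(n^\gamma)$ is $n^{1-\gamma/2-o(1)}$ if and only if $\gamma\le1$.
\end{corollary}

\subsection{Other Related Work and Open Questions}

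Hoppenworth, Xu, and Xu \cite{HXX25} strengthened the $\sqrt n$ barrier in the opposite direction: with exponentially large weights, it holds in directed graphs for any finite stretch.
Haeupler, Roeyskoe, and Zhang \cite{HRZ26} proved a $\sqrt n$ barrier in unweighted graphs for the restricted class of \emph{certified} hopsets.
Our lower bound applies to all exact hopsets.
Graphs with few distinct weights have been studied for all-pairs shortest paths \cite{AFJVX25}, and the size of the weights needed to realize a system of shortest paths is studied in \cite{BBW24}.

We do not settle the unweighted question of \cite{BH23} at linear size.
The constant $c$ in Theorem \ref{thm:ub} comes from an argument by contradiction, and we do not estimate it.
Two further questions remain.

\begin{oq}
Is some logarithmic loss necessary in Theorem \ref{thm:introlb}?
\end{oq}

\begin{oq}
For $\gamma>1$, how many weights are needed to force hopbound $n^{1-\gamma/2-o(1)}$ at size $n^\gamma$?
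For weights in a bounded interval, our results place the answer between $\omega(1)$ and $n^{2\gamma-2}$.
\end{oq}

\section{Technical Overview}

\subsection{Recap of Prior Work}

The graph of \cite{BH23} is a sequence of layers, each a copy of an interval of integers.
An edge that moves by $j$ has a cost quadratic in $j$.
A critical path has a direction $q$, and in each layer it takes the step best suited to $q$.
The key idea of \cite{BH23} is that critical paths may overlap, provided that a subpath crossing $g$ layers determines $q$ to within about $1/g$.
We use this framework and its counting argument.
Vassilevska Williams, Xu, and Xu \cite{VXX24} obtained the same overlap property for shortcut sets from a deterministic dyadic schedule, and we also use a dyadic schedule.

\subsection{Paying for Precision with Length}

Telling apart directions at distance $1/t$ requires costs of precision $1/t$.
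Every real number is within $O(1/t)$ of a number $a+b\sqrt2$ with $0\le b\le t$, so two weights can buy this precision with a path of about $t$ edges.
At linear size we need $t$ as large as $\sqrt n$, and we cannot afford such paths in every layer.
We therefore concentrate the precision: once in about $t$ layers, each node offers $t$ different steps, with costs of precision $1/t$.

Such a layer can afford only about $t$ extra nodes per original node, whereas separate paths for the $t$ steps would use $t^2$.
The solution is to split each cost in two.
Its integer part is paid in a tree leaving the old node, and the remainder is paid in a tree entering the new node.
Each part lies on a curve of length $O(t)$ in the $(a,b)$-plane, so each tree needs only $O(t\log t)$ nodes.

Two more issues arise, because the usual reductions create new weights.
First, we cannot make the graph undirected by adding a large number to every edge.
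Instead we keep the leaves of each tree far apart, so that reversing direction never pays.
Second, we cannot raise the budget from $n/\operatorname{polylog}n$ to $O(n)$ by subsampling nodes.
Instead we divide all costs by a polylogarithmic number and store the rounding error in the name of the node.

\subsection{Why Linear Size is the Limit}

Suppose that a distribution on paths of $t$ nodes, inside a set of $N$ nodes, is nearly as hard to shortcut as Theorem \ref{thm:folklore} allows.
Superlinear size means that $N/t^2$ is polynomially large.
We give two operations that preserve hardness.
\emph{Shortening} decreases $t$ and keeps $N/t^2$ fixed.
\emph{Narrowing} spends part of the ratio $N/t^2$ to bring all paths closer to being shortest paths from one common source.

We first shorten until $t$ is tiny compared with $N/t^2$.
With $k$ weights, we may then assume that unequal path lengths differ by about $t^{-k}$ or more.
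A bounded number of narrowing steps brings the error below this gap.
At that point there are many exact ties, and a single hop edge helps too many paths.

\section{Preliminaries}

\begin{itemize}
\item Logarithms are in base $2$. The \emph{length} of a path is its total weight, and depths in trees are weighted.
\item $\hopdist_G(u,v)$ is the fewest edges on a shortest $u\leadsto v$ path in $G$.
\item $\zz[\sqrt2]$ is the set of numbers $a+b\sqrt2$ with $a,b\in\zz$. We call $a$ and $b$ the \emph{coefficients}.
For an integer $m\ge1$, let $R(m)$ consist of the $m^2$ such numbers with $0\le a,b<m$. Note that $R(m)\subseteq[0,3m)$.
\end{itemize}

\section{The Lower Bound}

This section proves the following general form of Theorem \ref{thm:introlb}.

\begin{theorem}\label{thm:lb}
For all integers $n,k\ge2$ and all $p\in[1,n^2]$, there is an undirected $n$-node graph with at most $k$ distinct weights, all in $[1,4]$, on which every exact hopset with at most $p$ edges has hopbound
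$$\Omega\left(\frac{n}{\sqrt{p\log n}}\cdot\min\left\{1,\ \frac{\sqrt k}{(1+p/n)\log^2n}\right\}\right).$$
When $k=2$, all weights lie in $\{1,\sqrt2\}$.
\end{theorem}

The construction is summarized in the next lemma.

\begin{lemma}\label{lem:construction}
Let $L$ be a power of two, and let $s,D,M_1,M_2$ be positive integers with $\min\{s,D\}=1$ and $M_1M_2\ge10D(1+\log L)^2$.
Put $\Gamma:=DL^2M_2^2(1+\frac12\log L)$.
There is an undirected graph $G$, with some edges \emph{marked}, and a random path $\pi$ in $G$ such that:
\begin{enumerate}
\item $G$ has $O(s\Gamma)$ nodes and at most $M_1^2+1$ distinct weights, all in $[1,4]$. If $M_1=1$, the weights are $1$ and $\sqrt2$.
\item $\pi$ is always the unique shortest path between its endpoints, and it has at least $sL$ marked edges.
\item A fixed path with $a\ge2$ marked edges is a subpath of $\pi$ with probability at most $\dfrac{20sL}{aD\Gamma}$.
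\end{enumerate}
\end{lemma}

\subsection{Proving Theorem \ref{thm:lb} using Lemma \ref{lem:construction}}

Let $H$ be an exact hopset for $G$ with $|H|\le D\Gamma/40$.
By uniqueness, any shortest path in $G\cup H$ between the endpoints of $\pi$ arises from $\pi$ by replacing edge-disjoint subpaths with edges of $H$.
An edge of $H$ can only ever replace one particular subpath, namely the unique shortest path between its ends.
Say that the edge \emph{saves} $a$ if this subpath lies in $\pi$ and has $a\ge2$ marked edges, and that it saves $0$ otherwise.

The number of hops is at least $sL$ minus the total savings.
Each edge of $H$ saves at most $20sL/(D\Gamma)$ in expectation, so the expected total is at most $sL/2$.
Hence the hopbound is at least $sL/2$.

It remains to choose parameters.
Let $C\ge1$ be a constant such that $G$ has at most $Cs\Gamma$ nodes, and put $\xi:=240Cp/n$. Set
$$D:=\lceil\xi\rceil,\qquad s:=\max\{1,\lfloor1/\xi\rfloor\},\qquad M_1:=\lfloor\sqrt{k-1}\rfloor,\qquad M_2:=\left\lceil\frac{10D(1+\log n)^2}{M_1}\right\rceil.$$
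Then $\min\{s,D\}=1$ and $\xi\le D/s\le2\xi$.
The bound that we must prove is $\Omega\big(n/(M_2\sqrt{p\log n})\big)$.

Let $L$ be the largest power of two with $Cs\Gamma\le n$, and pad $G$ with isolated nodes.
Doubling $L$ multiplies $\Gamma$ by at most $6$, so $\Gamma>n/(6Cs)$.
This gives $D\Gamma/40\ge p$.
It also gives $sDL^2M_2^2\log n=\Omega(n)$, and therefore
$$sL=\Omega\left(\frac1{M_2}\sqrt{\frac{ns}{D\log n}}\right)=\Omega\left(\frac{n}{M_2\sqrt{p\log n}}\right).$$

If even $L=1$ is too large, then $CsDM_2^2>n$, and so $M_2^2=\Omega(\min\{p,n^2/p\})$.
The required bound is then $O(\max\{n/p,1\})$.
An unweighted path on $n$ nodes attains it, because the endpoints of $H$ cut that path into at most $2p+1$ pieces. \qed

\subsection{Approximating Costs and Building Trees}

\begin{prop}\label{prop:approx}
For every real $y$ and integer $t\ge1$, there are integers $a,b$ with $0\le b\le t$ and $|a+b\sqrt2-y|\le5/t$.
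\end{prop}
\begin{proof}
The convergents of $\sqrt2$ have denominators $1,2,5,12,\dots$, each less than three times the previous one.
So there is a reduced fraction $u/v$ with $t/3<v\le t$ and $|\sqrt2-u/v|\le1/v^2$.
Every multiple of $1/v$ has the form $a+bu/v$ with $0\le b<v$.
Take the one nearest to $y$.
The total error is at most $1/(2v)+b/v^2\le5/t$.
\end{proof}

The next construction is a dyadic Steiner tree, similar in spirit to the shallow-light trees of \cite{ES15}.

\begin{prop}\label{prop:tree}
Let $z_0,\dots,z_{T-1}\in\zz[\sqrt2]$, where consecutive terms differ by at most $22$ in each coefficient.
There is a number $\Lambda$ and a rooted tree with $O(T\log2T)$ nodes and weights in $\{1,\sqrt2\}$, containing distinct leaves labeled $0,\dots,T-1$, such that:
\begin{itemize}
\item leaf $h$ has depth $\Lambda+z_h$, and
\item leaf $h$ is at distance at least $|h-h'|$ from its lowest common ancestor with leaf $h'$.
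\end{itemize}
\end{prop}
\begin{proof}
By repeating the last term, assume that $T\ge2$ is a power of two.
Start with the binary tree of dyadic subintervals of $\{0,\dots,T-1\}$.
For a child $J$ of $I$, write $z_{\min J}-z_{\min I}=a+b\sqrt2$, so that $|a|,|b|\le22|J|$.
Join $I$ to $J$ by a path with $23|J|+a$ edges of weight $1$ and $23|J|+b$ edges of weight $\sqrt2$.

Each level of the tree uses $O(T)$ edges.
The depth of leaf $h$ telescopes to $23(1+\sqrt2)(T-1)+z_h-z_0$.
Finally, the path from $I$ to $J$ has length at least $2|J|=|I|$, which proves the second property.
\end{proof}

\subsection{Constructing $G$}

Put $M:=M_1M_2$, and note that $M\ge10$.

\paragraph{Steps and Costs.}
\begin{itemize}
\item The graph has layers $0,\dots,L$. \emph{Stage} $i$ lies between layers $i-1$ and $i$.
Let $t_i$ be $D$ times the largest power of two dividing $i$, and let
$$X:=\sum_{i=1}^Lt_i=DL\left(1+\tfrac12\log L\right).$$
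Thus $\Gamma=LXM_2^2$.
\item The \emph{steps} of stage $i$ are the integers $j\in[0,t_i]$.
By Proposition \ref{prop:approx}, choose a cost $c_i(j)\in\zz[\sqrt2]$ whose $\sqrt2$-coefficient lies in $[0,t_i]$ and which satisfies
\begin{equation}\label{eq:cost}
\left|c_i(j)-\frac{j^2}{2t_i}\right|\le\frac5{t_i}.
\end{equation}
\end{itemize}

\paragraph{Hubs and Trees.}
\begin{itemize}
\item Layer $i$ has a \emph{hub} $u=(i,x,r)$ for every integer $x\in[1,2X]$ and every $r\in R(M_2)$.
The hub is a path of $s$ unit edges from a node $u^-$ to a node $u^+$.
The edges of the hubs are the marked edges.
(Stretching nodes into paths is the usual way to handle small $p$; see \cite{BH23}.)
\item Each hub $u$ in layer $i-1$ has its own \emph{out-tree} rooted at $u^+$.
It is given by Proposition \ref{prop:tree} for the integers
$$A_i(h):=\left\lfloor\frac{Mh^2}{2t_i}\right\rfloor,\qquad0\le h\le\lfloor t_i/M\rfloor.$$
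Consecutive terms differ by at most $1$.
\item Let $T_i:=\lceil t_i/M\rceil$.
Each hub $u$ in layer $i\ge1$ has its own \emph{in-tree} rooted at $u^-$.
It is given by Proposition \ref{prop:tree} for the $O(T_i)$ elements of
$$B_i:=\left\{a+b\sqrt2\in\zz[\sqrt2]\ :\ 0\le b\le T_i,\ |a+b\sqrt2|\le10\right\},$$
listed in order of $b$.
Consecutive terms differ by at most $1$ in $b$, and hence by at most $22$ in $a$.
\end{itemize}

\paragraph{Links.}
Take a hub $u=(i-1,x,r)$ and a step $j$ of stage $i$ with $x+j\le2X$.
Dividing each coefficient with remainder, write uniquely
$$r+c_i(j)=r'+M_2e+Mz,\qquad r'\in R(M_2),\quad e\in R(M_1),\quad z\in\zz[\sqrt2].$$
Let $v:=(i,x+j,r')$ and $h:=\lfloor j/M\rfloor$.
Add a \emph{link} edge of weight $1+e/M_1$ from leaf $h$ of the out-tree of $u$ to the leaf for $z-A_i(h)$ in the in-tree of $v$.

We must check that $z-A_i(h)\in B_i$.
Its $\sqrt2$-coefficient lies between $0$ and $\lfloor(M-1+t_i)/M\rfloor=T_i$.
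For its value, note that $r$ and $r'+M_2e$ both lie in $R(M)$, so $|z-c_i(j)/M|<3$.
By \eqref{eq:cost}, $c_i(j)/M$ is within $5$ of $j^2/(2t_iM)$, which in turn is within $2$ of $A_i(h)$.
So $|z-A_i(h)|\le10$.

This completes the construction.
The \emph{forward route} for this link goes from $u^-$ along the hub, down the out-tree, across the link, and up the in-tree to $v^-$.
Its length is
\begin{equation}\label{eq:route}
\Lambda_i+z+\frac e{M_1}=\Lambda_i+\frac{r+c_i(j)-r'}{M},
\end{equation}
where $\Lambda_i$ depends only on the stage.

\subsection{Directions and Critical Paths}

For a \emph{direction} $q\in[0,1]$, define
$$m_i:=\min_j\big(c_i(j)-qj\big)\qquad\text{and}\qquad\sigma_i(j):=c_i(j)-qj-m_i\ge0.$$
We discard the finitely many directions for which some minimum is attained twice, and write $j_i(q)$ for the minimizing step.

\begin{prop}\label{prop:direction}
We have $|j_i(q)-qt_i|\le5$, and $|\sigma_i(j)-\sigma_i(j')|\le|j-j'|+10$ for all steps $j,j'$.
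\end{prop}
\begin{proof}
By \eqref{eq:cost}, the quantity $c_i(j)-qj+q^2t_i/2$ is within $5/t_i$ of $(j-qt_i)^2/(2t_i)$.
Comparing $j_i(q)$ with the integer nearest to $qt_i$ gives $(j_i(q)-qt_i)^2\le\frac14+20$.
For the second claim, the quadratic has derivative in $[-1,1]$ on $[0,t_i]$.
\end{proof}

To generate the random path $\pi$, choose $q$ uniformly, and independently choose a uniform hub $u=(0,x,r)$ with $x\le X$.
Start at $u^-$, and in each stage $i$ follow the forward route for step $j_i(q)$.
The steps sum to at most $X$, so all the required links exist.
The path $\pi$ has $sL$ marked edges.

\subsection{Critical Paths are Unique Shortest Paths}

\begin{lemma}\label{lem:unique}
The path $\pi$ is the unique shortest path between its endpoints in the undirected graph $G$.
\end{lemma}
\begin{proof}
Call a node a \emph{terminal} if it lies in a hub or an in-tree.
We define a function $f$ on the terminals.
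For a hub $u=(i,x,r)$, put
$$f(u^-):=\frac{qx-r}M+\sum_{i'=1}^{i}\left(\Lambda_{i'}+\frac{m_{i'}}M\right).$$
Extend $f$ along the hub by adding the distance from $u^-$, and to the in-tree by subtracting the depth.

The \emph{reduced length} of a path from a terminal $y$ to a terminal $y'$ is its length minus $f(y')-f(y)$.
Reduced length is additive, and among paths with the same endpoints it differs from length by a constant.
By \eqref{eq:route}, the forward route for step $j$ in stage $i$ has reduced length $\sigma_i(j)/M$.

Cut any simple path between terminals at every terminal it visits.
Each piece is a single edge of a hub or in-tree, or else it passes through the out-tree of one hub $u$, in some stage $i$.
For steps $j,j'$ of that hub, let $h=\lfloor j/M\rfloor$ and $h'=\lfloor j'/M\rfloor$, and let $w_j\ge1$ be the weight of link $j$.
Proposition \ref{prop:direction} and $M\ge10$ give
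\begin{equation}\label{eq:lip}
\frac{|\sigma_i(j)-\sigma_i(j')|}M<|h-h'|+2.
\end{equation}
There are four kinds of pieces.
\begin{itemize}
\item \textbf{An edge of a hub or in-tree.}
Its reduced length is zero in the forward direction and positive in the other direction.

\item \textbf{From $u^+$ out through link $j$.}
The rest of the forward route has reduced length zero, so this piece has reduced length $\sigma_i(j)/M$.
This is positive unless $j=j_i(q)$.

\item \textbf{In through link $j$ and out through link $j'$.}
Let $\delta$ be the distance from leaf $h$ to its lowest common ancestor with leaf $h'$, so $\delta\ge|h-h'|$.
By the previous case, the value of $f$ at the far end of link $j$ is $f(u^+)+\operatorname{depth}(h)+w_j-\sigma_i(j)/M$, and similarly for $j'$.
So the reduced length is
$$2w_j+2\delta+\frac{\sigma_i(j')-\sigma_i(j)}M,$$
which is positive by \eqref{eq:lip}.

\item \textbf{In through link $j$ and up to $u^+$.}
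The reduced length is $2w_j+2\operatorname{depth}(h)-\sigma_i(j)/M$.
Take $j'=j_i(q)$.
Then $\sigma_i(j')=0$ and $\operatorname{depth}(h)\ge|h-h'|$, so the reduced length is positive by \eqref{eq:lip}.
\end{itemize}
Thus no piece has negative reduced length, and at most one piece of reduced length zero leaves each terminal.
The path $\pi$ consists entirely of such pieces.
Every other simple path with the same endpoints therefore has positive reduced length, and is longer than $\pi$.
\end{proof}

\subsection{Finishing the Proof of Lemma \ref{lem:construction}}

Lemma \ref{lem:unique} gives the second property. We verify the other two.

\paragraph{Size and weights.}
Each layer has $2XM_2^2$ hubs, and each tree in stage $i$ has $O(T_i\log2T_i)$ nodes.
We always have $T_i\le L$, and either $T_i=1$ or $T_i\le2t_i/M$. Hence
$$\sum_{i=1}^LT_i\log2T_i=O\left(L+\frac{X(1+\log L)}M\right)=O(L),$$
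and $G$ has $O(sLXM_2^2)=O(s\Gamma)$ nodes.
Its weights are $\sqrt2$ and the numbers $1+e/M_1$ for $e\in R(M_1)$.
If $M_1=1$, then $e=0$.

\paragraph{Intersections.}
Fix a path that has $a\ge2$ marked edges and can occur in $\pi$.
Suppose that its marked edges lie in $g$ hubs, so that $a\le gs$.
For a fixed $q$, different starting hubs lead to different hubs in every layer, since each stage translates $x$ by a fixed amount and translates $r$ by a fixed amount modulo $M_2$.
So, conditional on $q$, any given hub is visited with probability at most $1/(XM_2^2)=L/\Gamma$.

If $g=1$, then $s\ge a\ge2$ and so $D=1$, and the bound $L/\Gamma$ suffices.
If $g\ge2$, then the path fixes the steps in $g-1$ consecutive stages.
One of these stages has its index divisible by a power of two that is at least $g/2$, so it has $t_i\ge Dg/2$.
By Proposition \ref{prop:direction}, this confines $q$ to an interval of length $20/(Dg)$.
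The probability is therefore at most
$$\frac{20}{Dg}\cdot\frac L\Gamma\le\frac{20sL}{aD\Gamma}.$$
This proves Lemma \ref{lem:construction}.
Orienting every edge forward preserves all three properties, which gives the same lower bound for acyclic graphs.

\section{The Upper Bound at Superlinear Size}

This section proves Theorem \ref{thm:ub}.
Throughout, $G$ is a directed $n$-node graph with at most $k$ distinct weights, all in $[1,k]$, and $H$ is a set of hop edges that have already been added.
An undirected graph is handled by directing each edge both ways.

A \emph{chain} is a sequence $\pi=(v_1,\dots,v_t)$ of distinct nodes that appear in this order on a shortest $v_1\leadsto v_t$ path of $G\cup H$ with the fewest possible edges.
Its \emph{length} is $\dist_G(v_1,v_t)$.
Every subsequence of a chain is a chain.
For a possible hop edge $e$, put
$$\gain_e(\pi):=\hopdist_{G\cup H}(v_1,v_t)-\hopdist_{G\cup H\cup\{e\}}(v_1,v_t).$$
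Along a chain, $\hopdist$ is additive before $e$ is added and subadditive afterwards.
So gain is \emph{superadditive}: if several subchains occupy non-overlapping stretches of $\pi$, their gains sum to at most $\gain_e(\pi)$.

We will consider a sequence of instances with $n\to\infty$.
We write $A\lesssim B$ for $A\le n^{o(1)}B$, uniformly over all nodes and chains, and $A\approx B$ if also $B\lesssim A$.
Whenever we divide a chain into parts, the parts have at least a fixed power of $n$ nodes, so we omit rounding.

\begin{definition}[Hard Systems]
An \emph{$(N,t)$-system} is a distribution on chains of $t$ nodes and length $\lesssim t$, all contained in a set $U$ of $N$ nodes.
It is \emph{hard} if $\ee[\gain_e(\pi)]\lesssim t^3/N^2$ for every $e$.
\end{definition}

\begin{lemma}\label{lem:nohard}
Fix $k$ and $b\in(0,1/2)$. There is no sequence of hard $(n,t)$-systems with $t\approx n^b$.
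\end{lemma}

\subsection{Proving Theorem \ref{thm:ub} using Lemma \ref{lem:nohard}}

Let $b:=1-\gamma/2$.
First apply folklore sampling with $n^{1-b}$ nodes, which adds $O(n^\gamma)$ edges.
With high probability, every connected pair then either has distance at most $\Delta=O(n^b\log n)$, or has a shortest path formed by one hop edge between two paths of length at most $\Delta$.
So it suffices to handle the pairs at distance at most $\Delta$.

We claim that there is $c\in(0,b)$ with the following property.
For all $n\ge1/c$ and $t:=\lceil n^{b-c}\rceil$, every distribution on chains with $t+1$ nodes and length at most $\Delta$ admits an edge of expected gain at least $n^{3c}t^3/n^2$.
Otherwise, counterexamples with $c\to0$ would contradict Lemma \ref{lem:nohard}.

Now we add edges greedily, as in \cite{BRR10,BBBDFN25}.
Call a pair \emph{open} if its distance is at most $\Delta$ and its hopdistance in $G\cup H$ is at least $t$.
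Let $\Phi\le n^3$ be the sum of the hopdistances of the open pairs.
For each open pair, cut a shortest path with the fewest edges into as many edge-disjoint pieces of $t$ edges as possible.
This gives at least $\Phi/(2t)$ pieces.

Apply the claim to a uniformly random piece.
By superadditivity, some edge decreases $\Phi$ by at least
$$\frac\Phi{2t}\cdot\frac{n^{3c}t^3}{n^2}\ge\frac{\Phi}{2n^{\gamma-c}}.$$
After $O(n^{\gamma-c}\log n)$ such edges no pair is open, and the hopbound is at most $2t+1$. \qed

\subsection{Potentials and Samples}

We begin the proof of Lemma \ref{lem:nohard} with a test for hardness.

\begin{prop}\label{prop:size}
Suppose that an $(N,t)$-system has $N\lesssim R$, and that all expected gains are $\lesssim t^3/(RN)$.
Then the system is hard, and $N\approx R$.
\end{prop}
\begin{proof}
Hardness is immediate.
Each chain contains $\Omega(t^2)$ pairs of gain $\Omega(t)$, so one of the $N^2$ pairs has expected gain $\Omega(t^3/N^2)$.
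This gives $N\gtrsim R$.
\end{proof}

\paragraph{Potentials.}
Let $d(x,y):=\min\{\dist_G(x,y),kn\}$. This changes only the infinite distances and keeps the triangle inequality.
A \emph{potential} is a real function $f$ on the nodes for which the \emph{slack}
$$\slack_f(x,y):=d(x,y)-f(y)+f(x)$$
is always nonnegative.
Slack is additive along a chain, and the slack of a chain is that of its two endpoints.
For a node $s$, we write $\slack_s$ for the slack under the potential $d(s,\cdot)$.
A system \emph{has slack $\tau$}, where $\tau>0$, if there is one potential under which all its chains have slack at most $\tau$.

\paragraph{Samples.}
Let $K:=n^\kappa$, for a small constant $\kappa>0$ chosen at the end.
Call a hard $(N,t)$-system \emph{admissible} if $t\gtrsim K^5$ and $N\gtrsim t^2$.
For such a system, put $h:=t/K^2$.
A \emph{sample} consists of a random chain $\pi$ and uniformly random indices
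$$I\in[1,t/4],\qquad J\in(t/2,3t/4],\qquad J'\in[J-2h,J-h).$$
We name the corresponding nodes $S:=v_I$, $Y:=v_J$, and $Z:=v_{J'}$.

The edge $(S,Y)$ has gain $\Omega(t)$ on $\pi$, and the edge $(Z,Y)$ has gain $\Omega(h)$.
Given $\pi$, these pairs take any particular value with probability $O(1/t^2)$ and $O(1/(th))$ respectively.
So hardness gives, for all $x,y$,
\begin{equation}\label{eq:spread}
\Pr[S=x,Y=y]\lesssim\frac1{N^2},\qquad\Pr[Z=x,Y=y]\lesssim\frac{K^4}{N^2}.
\end{equation}
Call $y$ \emph{typical} if $\Pr[Y=y]\ge1/(N\log n)$.
Then $Y$ is typical with probability $1-o(1)$, and for typical $y$,
\begin{equation}\label{eq:cond}
\Pr[S=x\mid Y=y]\lesssim\frac1N,\qquad\Pr[Z=x\mid Y=y]\lesssim\frac{K^4}N.
\end{equation}
Each consecutive pair of a chain lies between $Z$ and $Y$ with probability at most $8h/t$.
Hence, for every potential $f$,
\begin{equation}\label{eq:window}
\ee[\slack_f(Z,Y)]\le\frac8{K^2}\,\ee[\slack_f(v_1,v_t)].
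\end{equation}
Taking $f=0$ gives $\ee[d(Z,Y)]\lesssim h$.

Finally, we draw \emph{coupled} samples $1,2,\dots$ by first drawing $Y$, and then drawing the samples independently conditional on this value of $Y$.
Each of them has the distribution of a single sample.
For $a\ne a'$, define the \emph{detour}
$$E_{aa'}:=\slack_{S_a}(Z_{a'},Y)=d(S_a,Z_{a'})+d(Z_{a'},Y)-d(S_a,Y).$$

\subsection{Detours are Small but Nonzero}

\begin{lemma}\label{lem:detour}
In an admissible system, $E_{12}>0$ with probability $1-o(1)$.
If the system has slack $\tau$, then also $E_{12}\le\tau/K$ with probability $1-o(1)$.
\end{lemma}
\begin{proof}
Given sample $1$, let $W$ be the set of nodes $z\in U$ with $\slack_{S_1}(z,Y)=0$ and $d(z,Y)\le t/8$.
All weights are at least $1$, so for $z\in W$ the edge $(S_1,z)$ has gain at least $t/8-1$ on $\pi_1$.
Summing over the $t/4$ choices of $I$, we obtain
$$\Omega(t^2)\cdot\ee|W|\le\sum_{e\in U\times U}\ee[\gain_e(\pi)]\lesssim t^3.$$
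Thus $\ee|W|\lesssim t$.
By \eqref{eq:cond}, the probability that $Y$ is typical and $Z_2\in W$ is $\lesssim tK^4/N\lesssim1/K$.
Also $d(Z_2,Y)\le t/8$ with probability $1-o(1)$, by Markov's inequality.
This proves the first claim.

For the second claim, let $f$ be a potential witnessing slack $\tau$.
For each $s\in U$, put $g_s(x):=\min\{\slack_f(s,x),2\tau\}$.
Then $f+g_s$ is a potential under which every chain has slack at most $3\tau$.
By \eqref{eq:window}, the nonnegative variable
$$F_s:=\slack_f(Z_2,Y)+g_s(Z_2)-g_s(Y)$$
has expectation at most $24\tau/K^2$.
It depends only on sample $2$, so \eqref{eq:cond} gives
$$\ee\big[F_{S_1}\cdot\mathbf 1\{Y\text{ typical}\}\big]\lesssim\frac1N\sum_{s\in U}\ee[F_s]\lesssim\frac\tau{K^2}.$$
Hence $F_{S_1}\le\tau/K$ with probability $1-o(1)$.
Since $\slack_f(S_1,Y)\le\tau$, this event forces $g_{S_1}(Z_2)<2\tau$.
Neither value of $g_{S_1}$ is then truncated, and so $F_{S_1}=E_{12}$.
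\end{proof}

\subsection{Narrowing a Hard System}

\begin{lemma}[Narrowing]\label{lem:narrow}
An admissible $(N,t)$-system with slack $\tau$ yields a hard $(N',t')$-system with $N'\gtrsim N/K^4$, $t'\approx t$, and slack $\lesssim\tau/K$.
\end{lemma}
\begin{proof}
Say that a node $z\in U$ \emph{$\sigma$-fits} a chain if the chain has slack at most $\sigma$ under $d(z,\cdot)$.
Let $\lambda:=\lceil\log n\rceil+5$ and $m:=3\lambda^2$.
The \emph{segments} of a chain are its $m$ consecutive parts of equal size.

\paragraph{Many nodes fit each chain.}
Let $v_t$ be the last node of $\pi_1$. The triangle inequality gives
$$d(Z_2,v_t)\ge d(S_1,Y)+d(Y,v_t)-d(S_1,Z_2),$$
which says that $\slack_{Z_2}(Y,v_t)\le E_{12}$.
By Lemma \ref{lem:detour}, with probability $1-o(1)$ the node $Z_2$ therefore $(\tau/K)$-fits the last quarter of $\pi_1$.
By \eqref{eq:cond}, it follows that with probability at least $1/2$ over $\pi_1$, there are $\gtrsim N/K^4$ nodes that do so.
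Keep only these last quarters.

Now process each chain separately, starting from $\sigma=\tau/K$.
Compare the number of nodes that $\sigma$-fit the chain with the number that $m\sigma$-fit each segment.
If some segment has at least $2^{\sqrt{\log n}}$ times as many, replace the chain by this segment, replace $\sigma$ by $m\sigma$, and repeat.
This stops within $\sqrt{\log n}$ rounds, and $m^{\sqrt{\log n}}=n^{o(1)}$.

Classify the chains by their number of rounds and, up to a factor of two, by their final number of fitting nodes.
Condition on the most likely class.
Gains and chain sizes have changed by factors $\lesssim1$, so the system is still hard; we keep calling its chain size $t$.
For some $\sigma\lesssim\tau/K$ and some $\rho\gtrsim N/K^4$, it has two properties:
\begin{itemize}
\item at least $\rho$ nodes $\sigma$-fit each chain, and
\item $\lesssim\rho$ nodes $m\sigma$-fit each segment.
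\end{itemize}

\paragraph{Chains with a common fitting node reach few nodes.}
A \emph{$z$-walk} is a concatenation of at most $m$ stretches of chains that $z$ $\sigma$-fits, where the first stretch contains a whole segment.
We claim that any pair $(x,y)$ is joined by a $z$-walk for only $\lesssim\rho$ choices of $z$.

To see this, take a walk $\omega$ of least length among the $z$-walks from $x$ to $y$, over all $z$.
If a $z$-walk joins $x$ to $y$, then its total slack under $d(z,\cdot)$ is at most $m\sigma$.
The walk $\omega$ has the same endpoints and is no longer, so it too has total slack at most $m\sigma$ under $d(z,\cdot)$.
Hence $z$ $m\sigma$-fits a fixed segment contained in $\omega$, which proves the claim.

Let $r_z(x)$ be $\rho$ plus the number of endpoints of $z$-walks from $x$.
By the claim, $\sum_{z,x\in U}r_z(x)\lesssim\rho N^2$.
For each power of two $R$, let $U_{z,R}:=\{x\in U:R\le r_z(x)<2R\}$.
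Let $\alpha_{z,R}$ be the probability that $z$ $\sigma$-fits $\pi$ and that $\pi$ has at least $t/\lambda$ nodes in $U_{z,R}$.
At most $\lambda$ values of $R$ occur, so
$$\sum_{z,R}\alpha_{z,R}\ge\rho,\qquad\text{while}\qquad\sum_{z,R}R\,|U_{z,R}|\lesssim\rho N^2.$$
We can therefore fix $z$ and $R\ge\rho/2$ such that $U':=U_{z,R}$ is nonempty and $\alpha:=\alpha_{z,R}\gtrsim R|U'|/N^2$.

\paragraph{Finding a small node set.}
From each chain counted by $\alpha$, keep $t/\lambda$ nodes of $U'$.
Divide them in order into $\lambda$ \emph{blocks} of $\ell:=t/\lambda^2$ nodes.
Each block spans a whole segment of the original chain.
A \emph{slot} is a pair $(x,j)\in U'\times[1,\lambda]$.
Its \emph{mass} is the total probability of the surviving chains that have $x$ in block $j$.

Repeatedly delete any slot of mass less than $\theta:=\alpha\ell/(4\lambda|U'|)$, and delete any chain that has lost half the slots of one of its blocks.
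A deleted chain contributed to the mass of at least $\ell/2$ slots at the times when they were deleted.
So the deleted chains have total probability at most $\lambda|U'|\theta/(\ell/2)=\alpha/2$, and some chain survives.
From now on, consider only surviving chains and slots.

Choose one chain, with a node $x$ in block $1$ and a node $y$ in block $3$, and put $A_3:=\{y\}$.
For $3\le j<\lambda$, let $\Pi_j$ be the set of chains whose block $j$ meets $A_j$, and let $A_{j+1}$ be the union of their blocks $j+1$.
Every node of every $A_j$ is the endpoint of a $z$-walk from $x$, so $|A_j|\le2R$.
Since $\lambda-3>\log n$, some $j$ satisfies $|A_{j+1}|\le2|A_j|$.
For this $j$,
$$\Pr[\Pi_j]\ge\frac{\theta|A_j|}\ell\gtrsim\frac{R\,|A_{j+1}|}{N^2}.$$

Condition on $\Pi_j$, and keep $\ell/2\approx t$ nodes from block $j+1$ of each chain.
The resulting chains lie in $A_{j+1}$, they have slack at most $\sigma$ under $d(z,\cdot)$, and all expected gains are $\lesssim t^3/(R|A_{j+1}|)$.
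By Proposition \ref{prop:size}, this system is hard and has $\approx R\gtrsim N/K^4$ nodes.
\end{proof}

\subsection{Shortening a Hard System}

A \emph{clock} for a system is a potential $\chi$ such that $\chi(v_{i+1})\ge\chi(v_i)+1/2$ along every chain.
A clock remains a clock when we pass to subchains.

\begin{lemma}[Shortening]\label{lem:short}
Suppose that all weights are multiples of $1/u$ for an integer $u\le n^{O(1)}$.
Then an admissible $(N,t)$-system with a clock yields a hard $(N',t/K^2)$-system with a clock, where $N'\approx N/K^4$.
\end{lemma}
\begin{proof}
The \emph{window} of a sample is the chain $(v_{J-h+1},\dots,v_J)$, which lies between $Z$ and $Y$.
We will find a set of about $N/K^4$ nodes that contains its proportional share of the windows.

Draw three coupled samples.
Choose $h'\ge h$ with $h'\approx h$ such that $d(Z_3,Y)\le h'$ with probability $1-o(1)$.
By symmetry, $E_{12}$ is a largest one among the six detours with probability at least $1/6$.
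It is positive with probability $1-o(1)$ by Lemma \ref{lem:detour}, and positive detours lie in $[1/u,2kn]$.
So there is $\sigma>0$ for which the following event $\mathcal A$ has probability $\Omega(1/\log n)$:
$$Y\text{ is typical},\qquad d(Z_3,Y)\le h',\qquad E_{12}\ge\sigma,\qquad E_{13},E_{23}\le2\sigma.$$

\paragraph{Cells.}
For $s_1,s_2\in U$, put $\phi:=d(s_2,\cdot)-d(s_1,\cdot)$, so that
\begin{equation}\label{eq:phi}
\phi(y)-\phi(x)=\slack_{s_1}(x,y)-\slack_{s_2}(x,y).
\end{equation}
Assign each $x\in U$ to the \emph{cell} $\big(\lfloor\chi(x)/h'\rfloor,\lfloor\phi(x)/\sigma\rfloor\big)\in\zz^2$.
For a cell $C$, let $\widehat C$ be the set of nodes in the $5\times5$ square of cells centered at $C$.
Then $\sum_C|\widehat C|=25N$.

Suppose that $\mathcal A$ holds, and use the cells of the pair $(S_1,S_2)$.
On the window of sample $3$, the clock stays within $h'$ of $\chi(Y)$, and by \eqref{eq:phi} the function $\phi$ stays within $2\sigma$ of $\phi(Y)$.
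So this window lies in $\widehat C$, where $C$ is the cell of $Y$.

For a parameter $Q$, call $C$ \emph{crowded} if $|\widehat C|>QN/K^4$.
Each pair $(s_1,s_2)$ has at most $25K^4/Q$ crowded cells.

\paragraph{The cell of $Y$ is rarely crowded.}
Fix $s_1,s_2$. For a single sample, define
$$P_1(x):=\Pr[S=s_1,\ Y=x],\qquad P_2(x):=\Pr[S=s_2,\ Y=x,\ \slack_{s_1}(Z,Y)\ge\sigma],$$
and let $P_a(C)$ be the sum of $P_a$ over the cell $C$. We claim that
\begin{equation}\label{eq:cross}
\sum_CP_1(C)P_2(C)\lesssim\frac1{N^2K^4}.
\end{equation}
The left side is a probability over two \emph{independent} samples.
By \eqref{eq:spread}, they have $S_1=s_1$ and $S_2=s_2$ with probability $\lesssim1/N^2$.
Condition on this event and on both chains.
We count the pairs of indices $(J_1,J_2)$ that can contribute.

The clock increases along both chains.
By \eqref{eq:phi}, the function $\phi$ is nonincreasing along $\pi_1$ after $s_1$, and nondecreasing along $\pi_2$ after $s_2$.
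So any two cells visited by both of these suffixes agree in some coordinate.
It follows that all the common cells agree in one fixed coordinate.
\begin{itemize}
\item If they agree in the clock coordinate, then together they contain $O(h')$ nodes of $\pi_2$.
\item If they agree in the $\phi$ coordinate, we use the condition $\slack_{s_1}(Z,Y)\ge\sigma$.
It implies that $\phi$ increases by at least $\sigma$ over the $2h$ steps before $J_2$.
So any two contributing values of $J_2$ differ by less than $2h$.
\end{itemize}
In both cases there are $O(h')$ choices of $J_2$.
The clock leaves $O(h')$ choices of $J_1$ for each of them.
The conditional probability is thus $O(h'^2/t^2)\lesssim1/K^4$, which proves \eqref{eq:cross}.

Return to the coupled samples.
On $\mathcal A$ the node $Y$ is typical, so
$$\Pr[\mathcal A,\ S_1=s_1,\ S_2=s_2,\ Y=x]\lesssim N\,P_1(x)P_2(x).$$
By \eqref{eq:spread}, we have $\sum_{x\in C}P_1(x)P_2(x)\lesssim N^{-2}\min\{P_1(C),P_2(C)\}\le N^{-2}\sqrt{P_1(C)P_2(C)}$.
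Sum over the crowded cells using Cauchy--Schwarz and \eqref{eq:cross}, and then over the $N^2$ pairs $(s_1,s_2)$. This gives
$$\Pr[\mathcal A\text{ holds and the cell of }Y\text{ is crowded}]\lesssim N^2\cdot N\cdot N^{-2}\cdot\sqrt{\frac{K^4}Q\cdot\frac1{N^2K^4}}=\frac1{\sqrt Q}.$$
The hidden factor does not depend on $Q$.
So we can choose $Q=n^{o(1)}$ for which this probability is at most $\Pr[\mathcal A]/2$.

\paragraph{Choosing one cell.}
Given sample $3$ with $Y$ typical, the pair $(S_1,S_2)$ takes any particular value with probability $\lesssim1/N^2$, by \eqref{eq:cond}.
By averaging, there is a fixed pair $(s_1,s_2)$ for which a single sample has the following property with probability $\gtrsim1$:
its window has length at most $h'$ and lies in $\widehat C$ for some uncrowded cell $C$.
Since $\sum_C|\widehat C|=25N$, some one uncrowded cell $C$ with $\widehat C\neq\emptyset$ accounts for probability $\gtrsim|\widehat C|/N$.
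The new system is the distribution of the window conditional on this last event.

Windows whose indices $J$ are distinct and congruent modulo $h$ are disjoint.
By superadditivity, the expected gain of an edge on the window before conditioning is therefore $\lesssim(h/t)\cdot t^3/N^2$.
After conditioning it is
$$\lesssim\frac{ht^2}{N|\widehat C|}=\frac{h^3}{R\,|\widehat C|},\qquad\text{where }R:=N/K^4.$$
Since $C$ is uncrowded, $|\widehat C|\lesssim R$, and Proposition \ref{prop:size} completes the proof.
\end{proof}

\subsection{Finishing the Proof of Lemma \ref{lem:nohard}}

The number of distinct weights enters through the following standard rounding statement (compare \cite{FT87}), which we prove in Appendix \ref{app:round}.

\begin{lemma}\label{lem:round}
For any $\Delta\ge1$, the weights of $G$ can be replaced by at most $k$ weights in $[1,k]$, all multiples of $1/u$ for an integer $u=O(\Delta^k)$, so that every pair originally at distance at most $\Delta$ keeps the same set of shortest paths.
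\end{lemma}

After this replacement, we reweight the hop edges to the new distances.
The hopdistance of a pair depends only on its set of shortest paths in $G$ and on which pairs are hop edges.
So chains of length at most $\Delta$ remain chains, their gains are unchanged, and their lengths are at most $k\Delta$.

Suppose now that we have hard $(n,t)$-systems with $t\approx n^b$.
Choose a constant integer $g$ so large that $\kappa:=b/(2g+5)$ satisfies $4(5k+7)\kappa\le1-2b$.
Initially,
$$t\approx K^{2g+5}\qquad\text{and}\qquad N/t^2\gtrsim K^{4(5k+7)}.$$
We will narrow $5k+7$ times, and shortening preserves $N/t^2$.
So every system below is admissible.
The number of operations is constant, so their combined hidden factor is still $n^{o(1)}$.

\begin{enumerate}
\item \textbf{Find a clock.}
Apply Lemma \ref{lem:round} with $\Delta$ equal to the largest chain length.
The potential $0$ shows that the system has slack $\lesssim t$.
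Narrow once, to obtain a potential $f$ under which all chains have slack at most $\tau\lesssim t/K$.

Call an index $j$ of a chain \emph{bad} if $\slack_f(v_i,v_j)>(j-i)/2$ for some $i<j$.
Scanning from right to left, we can cover the bad indices by disjoint intervals $(i,j]$ of this kind.
So there are at most $2\tau\le t/2$ bad indices.
If $j$ is not bad, then $f(v_j)-f(v_i)\ge(j-i)/2$ for all $i<j$, because $d(v_i,v_j)\ge j-i$.
Keeping $t/2$ indices that are not bad gives a hard system with clock $f$.

\item \textbf{Shorten.}
Apply Lemma \ref{lem:short} $g$ times. Now $t\approx K^5$.

\item \textbf{Round.}
Apply Lemma \ref{lem:round} again, with $\Delta\approx K^5$ equal to the new largest chain length.
Every detour is now a multiple of $1/u$, where $u\lesssim K^{5k}$.

\item \textbf{Narrow.}
The potential $0$ gives slack $\lesssim K^5$.
After $5k+6$ applications of Lemma \ref{lem:narrow}, the slack is $\lesssim K^{-5k-1}$, which is less than $1/u$ for large $n$.
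\end{enumerate}

By Lemma \ref{lem:detour}, the final system has $0<E_{12}<1/u$ with probability $1-o(1)$.
But $E_{12}$ is a multiple of $1/u$.
This contradiction proves Lemma \ref{lem:nohard}, and with it Theorem \ref{thm:ub}. \qed

\begin{thebibliography}{99}

\bibitem{AFJVX25} A.~Abboud, N.~Fischer, C.~Jin, V.~Vassilevska Williams, and Z.~Xi. All-pairs shortest paths with few weights per node. arXiv:2506.20017, 2025.

\bibitem{BBBDFN25} B.~Bals, J.~Blikstad, G.~Bodwin, D.~Dadush, S.~Forster, and Y.~Nazari. Greedy algorithms for shortcut sets and hopsets. arXiv:2511.20111, 2025.

\bibitem{BRR10} P.~Berman, S.~Raskhodnikova, and G.~Ruan. Finding sparser directed spanners. In \emph{FSTTCS}, 2010.

\bibitem{BBW24} A.~Bernstein, G.~Bodwin, and N.~Wein. Are there graphs whose shortest path structure requires large edge weights? arXiv:2308.13054, 2023.

\bibitem{BW23} A.~Bernstein and N.~Wein. Closing the gap between directed hopsets and shortcut sets. In \emph{SODA}, 2023.

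\bibitem{BH23} G.~Bodwin and G.~Hoppenworth. Folklore sampling is optimal for exact hopsets: Confirming the $\sqrt n$ barrier. In \emph{FOCS}, 2023. arXiv:2304.02193.

\bibitem{ES15} M.~Elkin and S.~Solomon. Steiner shallow-light trees are exponentially lighter than spanning ones. \emph{SIAM J.\ Comput.}, 44(4), 2015.

\bibitem{FT87} A.~Frank and \'E.~Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica}, 7(1), 1987.

\bibitem{HRZ26} B.~Haeupler, A.~Roeyskoe, and Z.~Zhang. Better diameter bounds for efficient shortcuts and a structural criterion for constructiveness. arXiv:2602.10747, 2026.

\bibitem{HXX25} G.~Hoppenworth, Y.~Xu, and Z.~Xu. New separations and reductions for directed preservers and hopsets. In \emph{SODA}, 2025. arXiv:2411.08151.

\bibitem{KP22a} S.~Kogan and M.~Parter. New diameter-reducing shortcuts and directed hopsets: Breaking the $\sqrt n$ barrier. In \emph{SODA}, 2022.

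\bibitem{KP22b} S.~Kogan and M.~Parter. Having hope in hops: New spanners, preservers and lower bounds for hopsets. In \emph{FOCS}, 2022.

\bibitem{UY91} J.~D.~Ullman and M.~Yannakakis. High-probability parallel transitive-closure algorithms. \emph{SIAM J.\ Comput.}, 20(1), 1991.

\bibitem{VXX24} V.~Vassilevska Williams, Y.~Xu, and Z.~Xu. Simpler and higher lower bounds for shortcut sets. In \emph{SODA}, 2024. arXiv:2310.12051.

\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:round}}\label{app:round}

List the weights as a vector $w\in[1,k]^k$, repeating entries if necessary, and let $B:=\lceil k\Delta\rceil$.
For each integer vector $a\in[-B,B]^k$, impose the constraint
$$\langle a,x\rangle\ge1\ \text{ if }\langle a,w\rangle>0,\qquad\qquad\langle a,x\rangle=0\ \text{ if }\langle a,w\rangle=0.$$
The resulting polyhedron contains a large multiple of $w$ and lies in the positive orthant, so it has a vertex.
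By Cramer's rule, a positive multiple of this vertex is an integer vector $y$ with entries in $[1,k!B^k]$.
For every $a$ as above, $\langle a,y\rangle$ has the same sign as $\langle a,w\rangle$.

Let $u:=\min_iy_i$, and take $y/u$ as the new weights.
The inequalities $kw_i-w_j\ge0$ are among those preserved, so the new weights lie in $[1,k]$.

Consider a pair whose original distance is at most $\Delta$.
Its original shortest paths have at most $\Delta$ edges.
Its new distance is therefore at most $k\Delta$, so its new shortest paths have at most $B$ edges.
All comparisons between paths of at most $B$ edges are preserved, and so the two sets of shortest paths coincide. \qed

\end{document}
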